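\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{hyperref}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}

\begin{document}
\title[Zassenhaus filtration]{A short proof of the dimension formula for Zassenhaus filtration subquotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Min\'a\v{c}, Rogelstad and T\^an expressed the dimensions of the Zassenhaus subquotients of a finitely generated pro-$p$-group in terms of the Hilbert-Poincar\'e series of its completed group algebra. We give a short, self-contained proof. It does not assume the Jennings-Lazard theorem, and it needs no Lie algebras and no collection process. A small change of weights makes the graded group algebra commutative, and it then suffices to count monomials.
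\end{abstract}
\maketitle

\section{Introduction}
Let $p$ be a prime and let $G$ be a finitely generated pro-$p$-group. The Zassenhaus filtration of $G$, which goes back to \cite{Zas}, is given by
\[
G_{(1)}=G,\qquad G_{(n)}=G_{(\lceil n/p\rceil)}^p\prod_{i+j=n}[G_{(i)},G_{(j)}]\quad (n\geq 2).
\]
(Our convention is $[g,h]=g^{-1}h^{-1}gh$, and subgroups are generated in the topological sense.) Let $I$ be the augmentation ideal of the completed group algebra $\F_p[[G]]$. We are concerned with the two sequences
\[
c_n(G)=\dim_{\F_p}G_{(n)}/G_{(n+1)},\qquad a_n(G)=\dim_{\F_p}I^n/I^{n+1},
\]
and with the Hilbert-Poincar\'e series $P_G(t)=\sum_{n\geq0}a_n(G)t^n$.

The main theorem of Min\'a\v{c}, Rogelstad and T\^an \cite[Theorem 2.9]{MRT} is an explicit formula for $c_n(G)$ in terms of $\log P_G(t)$. It is restated as Theorem~\ref{thm:general} below. They apply it to free pro-$p$-groups, Demushkin groups and other groups arising in Galois theory. Their proof quotes the Jennings-Lazard formula
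\begin{equation}\label{eq:product}
P_G(t)=\prod_{i\geq1}\left(\frac{1-t^{pi}}{1-t^i}\right)^{c_i(G)}
\end{equation}
and then solves for $c_n(G)$ by a case distinction and an induction over divisors. Hamza's later equivariant version \cite{Ham} follows the same route. The theorem is in fact equivalent to \eqref{eq:product}, so the real work lies in that formula, and we shall prove it rather than quote it.

The proofs of \eqref{eq:product} known to us are of two kinds. The first, originating with Jennings \cite{Je} (see also \cite[Chapter 3, \S3]{Pa}), rewrites products of elements $g-1$ as combinations of ordered products, with an induction to control the correction terms. The second, due to Lazard \cite{Laz} and Quillen \cite{Qu} (see also \cite[Section 3.14]{Be} and \cite[Chapter 12]{DDMS}), makes $\bigoplus G_{(n)}/G_{(n+1)}$ into a restricted Lie algebra, identifies $\bigoplus I^n/I^{n+1}$ with its restricted enveloping algebra, and applies the Poincar\'e-Birkhoff-Witt theorem. The shortest version compares dimensions for a finite group. It still has to show that ordered monomials span a noncommutative algebra.

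We remove this step by giving $g-1$, for $g\in G_{(i)}$, a weight proportional to $i-\varepsilon$ instead of $i$. Commutators and $p$-th powers then disappear from the associated graded algebra, so there is nothing to rearrange. For small $\varepsilon$ the ideal $I^n$ is still a term of the filtration, and its codimension can be read off. The remaining induction in \cite{MRT} is avoided by regrouping the factors of \eqref{eq:product} before taking logarithms.

The ingredients have well-known sources. Weighted filtrations of group algebras and the comparison of dimensions come from the proofs just cited. Filtering by the number of factors, which our weights do implicitly, is familiar from the Poincar\'e-Birkhoff-Witt theorem. The idea of perturbing a valuation to make a graded algebra commutative is Lazard's, in the setting of $p$-valued groups, which are torsion free; see \cite[Chapter III]{Laz} and \cite[Lemma 6.4]{CSS}. A related ordering of words is used by Green \cite[Section 3]{Gr} to compute Gr\"obner bases. Our contribution is to apply the perturbation to the Zassenhaus filtration of an arbitrary finite $p$-group, where it proves \eqref{eq:product} directly.

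The paper has three further sections. Section 2 contains elementary facts about the augmentation ideal. In Section 3 we prove \eqref{eq:product} for finite $p$-groups. In Section 4 we pass to pro-$p$-groups and obtain the formula for $c_n(G)$.

\section{The augmentation ideal}
Let $G$ be a finitely generated pro-$p$-group and put $A=\F_p[[G]]$. We first recall three standard facts, with their reasons.

\begin{enumerate}
\item[(a)] \emph{The $G_{(i)}$ form a descending chain of open normal subgroups with elementary abelian quotients, and an epimorphism $G\to H$ maps $G_{(i)}$ onto $H_{(i)}$.} Apart from openness, this follows from the definition by induction. If $G_{(i)}$ is open, then it is finitely generated. Its elementary abelian quotient $G_{(i)}/G_{(i+1)}$ is therefore finite, and $G_{(i+1)}$ is open.

\item[(b)] \emph{The ideals $I^i$ are closed.} If $y_1,\ldots,y_d$ generate $G$, then $I=\sum_jA(y_j-1)$. Hence $I^{i+1}=\sum_jI^i(y_j-1)$ is compact, by induction on $i$.

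\item[(c)] \emph{If $G$ is finite, then $I$ is nilpotent.} A finite $p$-group fixes a nonzero vector in every nonzero finite $\F_p[G]$-module. So $I$ annihilates each composition factor of $A$.
\end{enumerate}

The only computations that we need in $A$ are the following, for $g,h\in G$:
\begin{align}
gh-1&=(g-1)+(h-1)+(g-1)(h-1),\label{eq:sum}\\
(g-1)(h-1)-(h-1)(g-1)&=hg\,([g,h]-1),\label{eq:comm}\\
(g-1)^p&=g^p-1.\label{eq:power}
\end{align}

\begin{lem}\label{lem:easy}
If $g\in G_{(i)}$, then $g-1\in I^i$.
\end{lem}
\begin{proof}
This is clear for $i=1$. The elements $g$ with $g-1\in I^i$ form a closed subgroup, namely the kernel of $G\to(A/I^i)^\times$. By \eqref{eq:comm}, \eqref{eq:power} and induction on $i$, this subgroup contains the commutators and $p$-th powers that generate $G_{(i)}$.
\end{proof}

\section{Finite $p$-groups}
In this section $G$ is a finite $p$-group. By (c) and Lemma~\ref{lem:easy}, $G_{(i)}=1$ for large $i$. For each $i$ we lift a basis of $G_{(i)}/G_{(i+1)}$ to $G_{(i)}$. Let $x_1,\ldots,x_r$ be all the lifts, and let $d_\nu$ be the index $i$ for which $x_\nu$ was chosen. Then $|G|=p^r$, and exactly $c_i(G)$ of the numbers $d_\nu$ are equal to $i$.

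We fix $n\geq1$ and compute $\dim A/I^n$. For $i\geq 1$ put
\[
\omega(i)=(n+1)i-1.
\]
This function is positive and strictly increasing, and it satisfies the \emph{strict} inequalities
\begin{equation}\label{eq:strict}
\omega(i+j)>\omega(i)+\omega(j),\qquad \omega(pi)>p\,\omega(i).
\end{equation}
To an expression
\[
(g_1-1)\cdots(g_\ell-1),\qquad \ell\geq0,\quad g_1\in G_{(i_1)},\ \ldots,\ g_\ell\in G_{(i_\ell)},
\]
we assign the \emph{degree} $i_1+\cdots+i_\ell$ and the \emph{weight} $\omega(i_1)+\cdots+\omega(i_\ell)$. (The indices $i_1,\ldots,i_\ell$ are part of the expression, and the empty product is $1$.) Since $ni\leq\omega(i)\leq(n+1)i$, an expression of degree $d$ has weight between $nd$ and $(n+1)d$. As $(n+1)(n-1)<n^2$, it follows that
\begin{equation}\label{eq:cut}
\text{degree}\geq n\quad\Longleftrightarrow\quad\text{weight}\geq n^2.
\end{equation}

Let $F_s\subseteq A$ be the linear span of the expressions of weight at least $s$. Then $A=F_0\supseteq F_1\supseteq\cdots$ and $F_sF_{s'}\subseteq F_{s+s'}$. In particular, each $F_s$ is an ideal.

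\begin{lem}\label{lem:filtration}
We have $F_{n^2}=I^n$, and $F_s=0$ for large $s$.
\end{lem}
\begin{proof}
An expression of degree $d$ lies in $I^d$ by Lemma~\ref{lem:easy}. On the other hand, $I^n$ is spanned by the products of $n$ factors $g-1$. Thus $I^n$ is the span of the expressions of degree at least $n$, and this span is $F_{n^2}$ by \eqref{eq:cut}. Finally $F_{(n+1)d}\subseteq I^d$, which is zero for large $d$ by (c).
\end{proof}

The graded algebra $R=\bigoplus_{s\geq0}F_s/F_{s+1}$ therefore has dimension $\dim A=p^r$. For $g\in G_{(i)}$, let $\sigma_i(g)$ be the class of $g-1$ in $F_{\omega(i)}/F_{\omega(i)+1}$. Put $\xi_\nu=\sigma_{d_\nu}(x_\nu)$.

\begin{lem}\label{lem:basis}
The algebra $R$ is commutative, and the monomials $\xi_1^{e_1}\cdots\xi_r^{e_r}$ with $0\leq e_\nu<p$ form a basis of $R$.
\end{lem}
\begin{proof}
The elements $\sigma_i(g)$ generate $R$, by the definition of $F_s$. The map $\sigma_i$ is a homomorphism to the additive group of $R$, by \eqref{eq:sum} and $2\omega(i)>\omega(i)$. It vanishes on $G_{(i+1)}$, since $\omega(i+1)>\omega(i)$. Hence $\sigma_i(g)$ is a linear combination of the $\xi_\nu$ with $d_\nu=i$, and so $\xi_1,\ldots,\xi_r$ generate $R$.

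Let $g\in G_{(i)}$ and $h\in G_{(j)}$. Since $[g,h]\in G_{(i+j)}$ and $g^p\in G_{(pi)}$, the right sides of \eqref{eq:comm} and \eqref{eq:power} lie in $F_{\omega(i+j)}$ and $F_{\omega(pi)}$ respectively. By \eqref{eq:strict}, this gives
\[
\sigma_i(g)\sigma_j(h)=\sigma_j(h)\sigma_i(g),\qquad \sigma_i(g)^p=0.
\]
So the $p^r$ monomials in the statement span $R$. As $\dim R=p^r$, they form a basis.
\end{proof}

\begin{prop}[Jennings]\label{prop:finite}
Formula \eqref{eq:product} holds for every finite $p$-group $G$.
\end{prop}
\begin{proof}
By the two lemmas, $\dim A/I^n=\sum_{s<n^2}\dim F_s/F_{s+1}$ is the number of tuples $(e_1,\ldots,e_r)\in\{0,\ldots,p-1\}^r$ with $\sum e_\nu\omega(d_\nu)<n^2$. By \eqref{eq:cut}, this condition is equivalent to $\sum e_\nu d_\nu<n$. Now $n\geq 1$ was arbitrary, and the $d_\nu$ do not depend on $n$. Hence for every $n\geq0$, the number of tuples with $\sum e_\nu d_\nu=n$ is $a_n(G)$. In other words,
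\[
P_G(t)=\prod_{\nu=1}^r\bigl(1+t^{d_\nu}+\cdots+t^{(p-1)d_\nu}\bigr)
=\prod_{i\geq1}\left(\frac{1-t^{pi}}{1-t^i}\right)^{c_i(G)}.\qedhere
\]
\end{proof}

\begin{ex}
Let $p=2$ and let $G$ be dihedral of order $8$, with generators $x_1,x_2$. Take $x_3=[x_1,x_2]$, so that $(d_1,d_2,d_3)=(1,1,2)$. With $X_\nu=x_\nu-1$ we have
\[
X_1X_2-X_2X_1=x_2x_1X_3.
\]
Both $X_1X_2$ and $X_3$ have degree $2$. For $n=3$, however, their weights are $6$ and $7$, so $\xi_1$ and $\xi_2$ commute. The eight basis monomials have weights $0,3,3,6,7,10,10,13$. Five of these are less than $9$, and thus $\dim A/I^3=5$.
\end{ex}

\section{Finitely generated pro-$p$-groups}

\begin{prop}\label{prop:product}
Formula \eqref{eq:product} holds for every finitely generated pro-$p$-group $G$.
\end{prop}
\begin{proof}
Let $N\geq1$ and $H=G/G_{(N)}$. By (a), $H$ is finite and $c_i(H)=c_i(G)$ for $i<N$. The kernel of the surjection $A\to\F_p[H]$ is the closed ideal generated by the elements $g-1$ with $g\in G_{(N)}$. It lies in $I^N$ by Lemma~\ref{lem:easy} and (b), so $a_i(H)=a_i(G)$ for $i<N$. Thus replacing $G$ by $H$ changes neither side of \eqref{eq:product} modulo $t^N$. By Proposition~\ref{prop:finite}, the two sides agree modulo $t^N$ for every $N$.
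\end{proof}

We can now prove the main theorem. As usual, $\mu$ denotes the M\"obius function.

\begin{thm}[{\cite[Theorem 2.9]{MRT}}]\label{thm:general}
For a finitely generated pro-$p$-group $G$, define $b_n\in\Q$ and $w_n(G)$ by
\[
\log P_G(t)=\sum_{n\geq1}b_nt^n,\qquad w_n(G)=\frac1n\sum_{i\mid n}\mu(n/i)\,i\,b_i.
\]
Then, for $n=p^km$ with $m$ prime to $p$,
\[
c_n(G)=w_m(G)+w_{pm}(G)+\cdots+w_{p^km}(G).
\]
\end{thm}
\begin{proof}
Put $v_i=c_i(G)-c_{i/p}(G)$, where $c_{i/p}(G)=0$ if $p\nmid i$. Collecting the powers of each $1-t^i$ in \eqref{eq:product}, we get
\[
P_G(t)=\prod_{i\geq1}(1-t^i)^{-v_i}.
\]
Taking logarithms gives $nb_n=\sum_{i\mid n}iv_i$ for all $n$, so $w_i(G)=v_i$ for all $i$ by M\"obius inversion. The sum $v_m+v_{pm}+\cdots+v_{p^km}$ telescopes to $c_{p^km}(G)$.
\end{proof}

\begin{rmk}
We have not assumed the dimension subgroup theorem $G_{(n)}=G\cap(1+I^n)$, and it too follows from Section 3. One inclusion is Lemma~\ref{lem:easy}. For the other, we may pass to $G/G_{(n)}$ and assume that $G$ is finite. If $g\in G_{(i)}\setminus G_{(i+1)}$ with $i<n$, then $\sigma_i(g)$ is a nontrivial linear combination of the $\xi_\nu$, and is nonzero by Lemma~\ref{lem:basis}. Hence $g-1$ lies outside $F_{\omega(i)+1}$, which contains $F_{n^2}=I^n$.
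\end{rmk}

\begin{ex}
Suppose that $P_G(t)^{-1}=(1-\alpha t)(1-\beta t)$. Then $ib_i=\alpha^i+\beta^i$, so Theorem~\ref{thm:general} applies with
\[
w_n(G)=\frac1n\sum_{i\mid n}\mu(n/i)(\alpha^i+\beta^i).
\]
It is known that $P_G(t)^{-1}$ equals $1-dt$ for a free pro-$p$-group of rank $d$, and $1-dt+t^2$ for a Demushkin group of rank $d\geq2$ (see \cite[Sections 3 and 5]{MRT}). These series, which play no part in the proof above, give the explicit values of $c_n(G)$ found there.
\end{ex}

\end{document}
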